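\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\HAM}{\mathsf{Ham}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\shft}{\mathsf{cyc}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\Ohtilde}{\tilde{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\sk}{\mathtt{sk}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\enc}{\mathtt{circ}}
\newcommand{\sub}{\subseteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}

\title{Simpler Circular $k$-Mismatch Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

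\begin{document}
\maketitle

\begin{abstract}
In circular $k$-mismatch sketching, two strings of length $n$ are compressed separately, using shared randomness. Given the two sketches and a shift $m$, a decoder has to report the Hamming distance between the first string and the $m$th rotation of the second, provided that this distance is at most $k$. Golan, Kociumaka, Kopelowitz, Porat, and Uzna\'nski (APPROX'20) obtained exact sketches of size $\Ohtilde(k)$ and $(1\pm\eps)$-approximate sketches of size $\Ohtilde(\min(\eps^{-2}\sqrt{k},\eps^{-1.5}\sqrt{n}))$. Their proofs handle nearly periodic strings separately and rely on an intricate selection of positions in the remaining strings.

We derive both theorems from one short, self-contained construction that treats all strings alike. The construction also reduces the size of the approximate sketch to $\Ohtilde(\eps^{-1}\sqrt{k})$.
\end{abstract}

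\section{Introduction}

The \emph{Hamming distance} $\HAM(S_1,S_2)$ counts the positions at which two strings $S_1,S_2\in\Sigma^n$ differ. Often only small distances are of interest. This leads to the \emph{$k$-mismatch} setting, in which a threshold $1\le k\le n$ is given and distances above $k$ only need to be recognized as such.

\subparagraph*{Sketching.}
A sketching scheme consists of an encoder, which maps a string to a short summary, and a decoder, which compares two strings by looking only at their summaries. Both have access to the same random bits. For the Hamming distance, the best size of a $k$-mismatch sketch is $\tilde\Theta(k)$~\cite{HSZZ06,PL07}, and $\Ohtilde(\eps^{-2})$ bits suffice for a $(1\pm\eps)$-approximation~\cite{KOR00}.\footnote{The tilde hides factors polylogarithmic in $n$.}

\subparagraph*{The shift distance.}
Let $\shft^m(S)$ denote $S$ rotated to the left by $m$ positions. The \emph{shift distance} is $\sh(S_1,S_2)=\min_m\HAM(S_1,\shft^m(S_2))$. It is harder to sketch because the encoder does not know how the two strings will be aligned. Andoni, Indyk, and Krauthgamer~\cite{AIK08} achieved a polylogarithmic approximation with sketches of size $\Ohtilde(1)$, and Crouch and McGregor~\cite{CM11} achieved a $(1\pm\eps)$-approximation with size $\Ohtilde(\eps^{-2}\sqrt n)$. The exact $k$-mismatch sketches of Andoni, Goldberger, McGregor, and Porat~\cite{AGMP13} have size $\Ohtilde(k)$ plus a term governed by the number of divisors of $n$. Golan, Kociumaka, Kopelowitz, Porat, and Uzna\'nski~\cite{GKKPU20} removed that term, and they also gave approximate sketches of size $\Ohtilde(\min(\eps^{-2}\sqrt{k},\eps^{-1.5}\sqrt{n}))$.

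\subparagraph*{Our results.}
We study the two problems of~\cite{GKKPU20}, where the shift is an input to the decoder. In both, $\sk:\Sigma^n\to\{0,1\}^*$ and $\dec$ are randomized functions, and we write
\[
D=\HAM(S_1,\shft^m(S_2)),\qquad \hat D=\dec(\sk(S_1),\sk(S_2),m).
\]

\begin{problem}
The pair $(\sk,\dec)$ is an \emph{exact circular $k$-mismatch sketch} ($k$-ECS) if, for all $S_1,S_2\in\Sigma^n$ and $m\in\mathbb Z$, with high probability, $\hat D=D$ when $D\le k$, and $\hat D>k$ when $D>k$.
\end{problem}

\begin{problem}
Let $0<\eps<1$. The pair $(\sk,\dec)$ is a \emph{$(1\pm\eps)$-approximate circular $k$-mismatch sketch} ($(\eps,k)$-ACS) if, for all $S_1,S_2\in\Sigma^n$ and $m\in\mathbb Z$, with high probability, $|\hat D-D|\le\eps D$ when $D\le k$, and $\hat D>(1-\eps)k$ when $D>k$.
\end{problem}

A sketch has \emph{size} $s$ if each string is encoded in at most $s$ bits with high probability. We prove the following.

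\begin{theorem}\label{thm:exact}
The set $\Sigma^n$ admits a $k$-ECS sketch of size $\Ohtilde(k)$.
\end{theorem}

\begin{theorem}\label{thm:approx}
The set $\Sigma^n$ admits an $(\eps,k)$-ACS sketch of size $\Ohtilde(\eps^{-1}\sqrt k)$.
\end{theorem}

Theorem~\ref{thm:exact} is the first main theorem of~\cite{GKKPU20}. Theorem~\ref{thm:approx} strengthens the second one, because $\eps^{-1}\sqrt k\le\min(\eps^{-2}\sqrt k,\eps^{-1.5}\sqrt n)$. The failure probability can be made an arbitrary inverse polynomial, so minimizing over $m$ yields sketches of the same sizes for the shift distance.

The proof in~\cite{GKKPU20}, which is the only one that we know of, separates the strings close to a high power from all others. For the latter, it selects $\Ohtilde(k)$ positions by two different rules, one of which requires a detailed analysis of overlapping approximately periodic regions. Each class of strings then gets its own exact and approximate sketch, and a fifth sketch covers large distances. Here a single sketch, with a sampling rate as a parameter, serves all of these purposes. It rests on three one-paragraph lemmas and uses no combinatorics on words.

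\subparagraph*{Decoding efficiency.}
The two theorems concern size only. For completeness, Section~\ref{sec:time} shows how to decode a given shift in time $\Ohtilde(k)$ and $\Ohtilde(\eps^{-1}\sqrt k)$, respectively, which is at least as fast as in~\cite{GKKPU20}. We do not reprove the faster procedures of~\cite{GKKPU20} for minimizing over all shifts, and we do not optimize the encoding time or the logarithmic factors.

\subparagraph*{Related work.}
Our contribution is the way in which the ingredients are combined; each of them has a precedent. From~\cite{GKKPU20} we keep the plan of applying an ordinary sketch to a chosen rotation, the two independent samples of positions (see also~\cite{CGKKP20}), and the doubling thresholds.

Lemma~\ref{lem:anchor} combines coordinate sampling~\cite{IM98,KOR00} with Broder's min-hash~\cite{Bro97}. Random projections of point sets also underlie the embedding of~\cite{AIK08}, and hashing as a means of synchronizing shifted strings is studied by Boyle et al.~\cite{BDGIKK22}. Lemma~\ref{lem:span} is the standard argument about maximal dissociated sets from additive combinatorics~\cite{TV06}. Related succinct encodings of approximate periods and occurrences are due to Clifford, Kociumaka, and Porat~\cite{CKP19} and to Kociumaka, Nogler, and Wellnitz~\cite{KNW24}. Lemma~\ref{lem:exceptions} is a cyclic version of the marking argument that Uzna\'nski~\cite[Lemmas 2.1 and 2.2]{Uzn26b} recently used in an offline algorithm for text-to-pattern Hamming distances; we prove it in full, by the same method.

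Space $\eps^{-1}n^{1/2+o(1)}$ has recently been achieved for the different problem of approximating the Hamming distances between a preprocessed length-$n$ pattern and a streaming text~\cite{Uzn26a}. We do not use that result.

\section{Algorithmic Overview and Organization}

\subparagraph*{Anchors.}
The encoder first rotates its string to a randomly chosen starting position, the \emph{anchor}. Let $U$ and $V$ be the rotated copies of $S_1$ and $S_2$. Anchors are chosen so that $\sh(S_1,S_2)\le k$ implies $\HAM(U,V)=\Ohtilde(k)$ with constant probability. An ordinary sketch then reveals the difference $U-V$.

\subparagraph*{Approximate periods.}
The anchors need not produce the alignment that the decoder is asked about: it has to compare $U$ with $\shft^t(V)$ for some residual shift $t$. However, if $U$ is close to both $V$ and $\shft^t(V)$, then $t$ is an approximate period of $V$. It remains to compare $V$ with $\shft^t(V)$, and this involves \emph{one} string, which its encoder knows in full. The approximate periods are spanned by $O(\log n)$ of them, and every mismatch that they create touches a fixed set of $\Ohtilde(k)$ \emph{exceptional} positions. The encoder stores the generators and two characters per exceptional position.

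\subparagraph*{Sampling.}
To save space, the encoder keeps its data only for the positions in two random sets of density $p$. The decoder then sees each mismatch with probability $p^2$. Taking $p=1$ gives the exact sketch, and taking $p\approx 1/(\eps\sqrt k)$ gives the approximate one.

\subparagraph*{Organization.}
Section~\ref{sec:sketch} states the three lemmas and builds the sketch. The lemmas are proved in Sections~\ref{sec:anchor} and~\ref{sec:periods}, and the theorems follow in Section~\ref{sec:main}. Section~\ref{sec:time}, on decoding time, is not needed for the theorems.

\section{Preliminaries}

We assume $n\ge2$ and put $\ell=\lceil\log_2 n\rceil$. We fix an arbitrary integer constant $c\ge4$ and say that an event holds \emph{with high probability} if it fails with probability $\Ohtilde(n^{-c})$. A \emph{sample at rate $p$} contains each element independently with probability $p$. We use the Chernoff bound in two forms: a binomial variable $Z$ with mean $\mu$ satisfies $\Pr[|Z-\mu|>\eps\mu]\le2e^{-\eps^2\mu/3}$, and $Z=O(\mu+\log n)$ with high probability.

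Positions and shifts are elements of $\Zn$, so that $\shft^t(S)[i]=S[i+t]$. We take $\Sigma$ to be a prime field with $n\le|\Sigma|\le n^{O(1)}$. This loses no generality: a smaller alphabet embeds in such a field, and a random map from a larger alphabet to a field of size $\Theta(n^{c+2})$ is, with high probability, injective on the characters of $S_1$ and $S_2$. For $A\sub\Zn$, the string $S_A$ is obtained from $S$ by writing $0$ at all positions outside $A$.

\subparagraph*{Hamming distance.}
We need the usual non-circular sketch.

\begin{fact}[folklore]\label{fct:sparse}
For every integer $s\ge1$, there is a sketch $\sk_s$ of size $O(s\log n)$ with the following property. For all $U,V\in\Sigma^n$, with probability at least $1-n^{-c}$, a decoder given $\sk_s(U)$ and $\sk_s(V)$ returns $U-V$ if $\HAM(U,V)\le s$ and rejects otherwise.
\end{fact}
\begin{proof}
Let $\sk_s(U)=HU$ for a uniformly random $(2s+c)\times n$ matrix $H$ over $\Sigma$. The decoder returns a vector $E$ with at most $s$ non-zero entries and $HE=HU-HV$, or rejects if there is none. There are at most $(n|\Sigma|)^s\le|\Sigma|^{2s}$ candidates, and each candidate other than $U-V$ satisfies the equation with probability $|\Sigma|^{-2s-c}$.
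\end{proof}

\subparagraph*{Periods.}
The set of \emph{$d$-mismatch periods} of $V\in\Sigma^n$ is
\[
\Per_d(V)=\{t\in\Zn \mid \HAM(V,\shft^t(V))\le d\}.
\]
Rotating both strings preserves their distance. Together with the triangle inequality, this gives
\begin{equation}\label{eq:per}
0\in\Per_d(V)=-\Per_d(V),\qquad \Per_d(V)+\Per_{d'}(V)\sub\Per_{d+d'}(V).
\end{equation}

\section{A Sketch for Sampled Mismatches}\label{sec:sketch}

The construction uses three lemmas, proved in Sections~\ref{sec:anchor} and~\ref{sec:periods}.

\begin{lemma}[Anchors]\label{lem:anchor}
For every integer $k\ge1$, there is a randomized function $r:\Sigma^n\to\Zn$ such that, if $\sh(S_1,S_2)\le k$, then $\HAM(\shft^{r(S_1)}(S_1),\shft^{r(S_2)}(S_2))\le32k\ell$ with probability at least $\frac12$.
\end{lemma}

\begin{lemma}[Generators]\label{lem:span}
For every $V\in\Sigma^n$ and $d\ge1$, some set $P$ with $\Per_d(V)\sub P\sub\Per_{\ell d}(V)$ can be described in $O(\log^2n)$ bits.
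\end{lemma}

\begin{lemma}[Exceptions]\label{lem:exceptions}
For every $V\in\Sigma^n$ and $d\ge1$, there are a set $X\sub\Zn$ of size $O(d\log n)$ and a string $W\in\Sigma^n$ such that $V[i+t]=W[i]$ for all $i\in\Zn$ and $t\in\Per_d(V)$ with $i+t\notin X$.
\end{lemma}

\begin{construction}\label{con:main}
For an integer $k\ge1$ and a rate $0<p\le1$, let $K=32k\ell$ and $s=\lceil8pK\rceil$. The encoding $\enc_{k,p}$ is defined as follows.
\begin{enumerate}
\item Draw independently the function $r$ of Lemma~\ref{lem:anchor}, two samples $A,B\sub\Zn$ at rate $p$, and the sketch $\sk_s$ of Fact~\ref{fct:sparse}. These are shared by all parties.
\item Given $S\in\Sigma^n$, let $V=\shft^{r(S)}(S)$. As functions of $V$ alone, choose $P$ by Lemma~\ref{lem:span} with $d=2K$, and choose $X$ and $W$ by Lemma~\ref{lem:exceptions} with $d=2K\ell$.
\item Store $r(S)$, $\sk_s(V_A)$, the description of $P$, and the triples $(i,V[i],W[i])$ for $i\in X\cap(A\cup B)$.
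\end{enumerate}
\end{construction}

\begin{proposition}\label{prp:main}
The encoding $\enc_{k,p}$ has size $\Ohtilde(1+pk)$. It has a decoder such that, for all $S_1,S_2\in\Sigma^n$ and $m\in\mathbb Z$, with $D=\HAM(S_1,\shft^m(S_2))$:
\begin{enumerate}
\item[(a)] with high probability, the output is either $\infty$ or $Z$, where $Z$ is a random variable with the binomial distribution $\mathrm{Bin}(D,p^2)$;
\item[(b)] if $D\le k$, then the output is finite with probability at least $\frac13$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $X$ has size $\Ohtilde(k)$ and is independent of $A$ and $B$. Hence, the Chernoff bound limits the number of triples to $\Ohtilde(1+pk)$, and the size bound follows.

Let $U=\shft^{r(S_1)}(S_1)$, $V=\shft^{r(S_2)}(S_2)$, and $t=m+r(S_1)-r(S_2)$, so that $D=\HAM(U,\shft^t(V))$. Below, $P$, $X$, and $W$ are those chosen for $V$. Define
\[
Z=|\{i\in A \mid i+t\in B\text{ and }U[i]\ne V[i+t]\}|.
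\]
Once $r$ is fixed, each of the $D$ mismatches is counted independently with probability $p^2$, so $Z\sim\mathrm{Bin}(D,p^2)$.

The decoder computes $t$ and tries to recover $U_A-V_A$ using Fact~\ref{fct:sparse}. If the recovery rejects or $t\notin P$, the output is $\infty$. Otherwise, for each $i\in A$ with $j:=i+t\in B$, the decoder evaluates
\[
U[i]-V[j]=(U[i]-V[i])+(V[i]-V[j]),
\]
and it outputs the number of non-zero results. The first term is an entry of $U_A-V_A$. As $t$, $-t$, and $0$ belong to $\Per_{2K\ell}(V)$, Lemma~\ref{lem:exceptions} gives the second term:
\[
V[i]-V[j]=\begin{cases}
V[i]-V[j] & \text{if } i\in X \text{ and } j\in X,\\
V[i]-W[i] & \text{if } i\in X \text{ and } j\notin X,\\
W[j]-V[j] & \text{if } i\notin X \text{ and } j\in X,\\
0 & \text{if } i\notin X \text{ and } j\notin X \quad(\text{here } V[j]=W[i]=V[i]).
\end{cases}
\]
Since $i,j\in A\cup B$, the stored triples show which case applies and contain the characters that it needs. Thus, a finite output equals $Z$ unless the recovery errs. This proves (a).

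For (b), suppose that $D\le k$. By Lemma~\ref{lem:anchor}, $\HAM(U,V)\le K$ with probability at least $\frac12$. In that event, $\HAM(V,\shft^t(V))\le K+D\le2K$, so $t\in P$. Conditioned on the same event, $\Exp[\HAM(U_A,V_A)]\le pK$, so $\HAM(U_A,V_A)\le s$ with probability at least $\frac78$ by Markov's inequality. The output is therefore finite with probability at least $\frac12\cdot\frac78-n^{-c}\ge\frac13$.
\end{proof}

\section{Construction of the Anchor Function}\label{sec:anchor}

We look at every rotation through one random set of positions and apply min-hash to the resulting multiset.

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Let $C\sub\Zn$ be a sample at rate $\frac1{8k}$, and call $(\shft^i(S))_C$ the \emph{view} of $S$ at $i$. Let $T(S)$ consist of the pairs $(w,a)$, with $a\ge1$, such that $w$ is the view of $S$ at $a$ or more positions. Note that $|T(S)|=n$. Draw, independently of $C$, a uniformly random order on $\Sigma^n\times\{1,\ldots,n\}$. If $(w,a)$ is the first element of $T(S)$ in this order, let $r(S)$ be any position where the view of $S$ is $w$.

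Suppose that $\HAM(S_1,\shft^m(S_2))\le k$, and let $b$ count the positions $i$ for which the view of $S_1$ at $i$ differs from the view of $S_2$ at $i+m$. For each $i$, this requires $C$ to hit one of at most $k$ mismatches, so $\Exp[b]\le\frac n8$. The other positions show that $|T(S_1)\cap T(S_2)|\ge n-b$. Given $C$, the first elements of $T(S_1)$ and $T(S_2)$ thus coincide with probability
\[
\frac{|T(S_1)\cap T(S_2)|}{|T(S_1)\cup T(S_2)|}\ge\frac{n-b}{n+b}\ge1-\frac{2b}{n}.
\]
Hence, the two chosen rotations agree on $C$ with probability at least $\frac34$. On the other hand, two fixed strings at distance more than $32k\ell$ agree on $C$ with probability at most $e^{-4\ell}\le n^{-4}$. The probability that this happens for any of the $n^2$ pairs of rotations of $S_1$ and $S_2$ is at most $n^{-2}\le\frac14$. The lemma follows by a union bound.
\end{proof}

\section{Encoding Approximate Periods}\label{sec:periods}

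Both proofs in this section are deterministic, and both rely on the fact that a subset of $\Zn$ can grow by a constant factor only $O(\log n)$ times.

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let $\Lambda$ be an inclusion-maximal subset of $\Per_d(V)$ whose $2^{|\Lambda|}$ subset sums are distinct in $\Zn$. Then $|\Lambda|\le\ell$. Let $P$ consist of all differences of two subset sums, that is, of all combinations of $\Lambda$ with coefficients in $\{-1,0,1\}$. The set $P$ is described by $\Lambda$, and $\Lambda\sub P\sub\Per_{\ell d}(V)$ by~\eqref{eq:per}. If $t\in\Per_d(V)\setminus\Lambda$, then, by maximality, two different subsets of $\Lambda\cup\{t\}$ have the same sum. Exactly one of them contains $t$, since the subset sums of $\Lambda$ are distinct. Thus $t\in P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exceptions}]
The sets $Q_h=\Per_{hd}(V)$ for $h=0,1,\ldots$ are nested and have between $1$ and $n$ elements. Hence, $|Q_{h+1}|\le\frac54|Q_h|$ for some $h\le\log_{5/4}n$; let $Q=Q_h$. For $t\in\Per_d(V)$, both $Q$ and $t+Q$ lie in $Q_{h+1}$, so
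\begin{equation}\label{eq:overlap}
|(t+Q)\setminus Q|\le\tfrac14|Q|.
\end{equation}
Let $W[i]$ be a most frequent character of $V$ on the positions $i+Q$. Put $i$ in $X$ if $V[i]\ne V[i+q]$ for at least $\frac14|Q|$ shifts $q\in Q$. Each $q\in Q$ creates at most $hd$ mismatches, so $|X|\cdot\frac14|Q|\le hd|Q|$, that is, $|X|\le4hd$. Finally, let $t\in\Per_d(V)$ and $i+t\notin X$. The character $V[i+t]$ occupies more than $\frac34|Q|$ of the positions $i+t+Q$. By~\eqref{eq:overlap}, it occupies more than half of the positions $i+Q$, so it equals $W[i]$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:main}

Among $\lceil c\log_{3/2}n\rceil$ independent copies of the sketch of Proposition~\ref{prp:main}, some copy has a finite output with high probability whenever $D$ is at most their threshold. We call such a collection of copies a \emph{batch}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
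Store a batch of $\enc_{k,1}$, of size $\Ohtilde(k)$. The decoder returns the first finite output, or $k+1$ if there is none. Since $p=1$, we have $Z=D$. Thus, with high probability, every finite output equals $D$, and there is one if $D\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For each $\kappa\in\{1,2,4,\ldots\}$ with $\kappa<2k$, store a batch of $\enc_{\kappa,p_\kappa}$, where
\[
p_\kappa=\min\left(1,\sqrt{\tfrac{6c\ln n}{\eps^2\kappa}}\right).
\]
The total size is $\Ohtilde(\eps^{-1}\sqrt k)$. The decoder scans the batches in the order of increasing $\kappa$ and returns $z/p_\kappa^2$ for the first finite output $z$. If there is none, it returns $k+1$.

Call $\kappa$ \emph{accurate} if $\kappa\le\max(1,2D)$. For such $\kappa$, a variable $Z\sim\mathrm{Bin}(D,p_\kappa^2)$ satisfies $|Z/p_\kappa^2-D|\le\eps D$ with high probability. This is trivial if $D=0$ or $p_\kappa=1$. Otherwise, $D\ge\kappa/2$, and the Chernoff bound fails with probability at most $2\exp(-\eps^2p_\kappa^2D/3)\le2n^{-c}$. Hence, with high probability, every finite output at an accurate threshold gives a $(1\pm\eps)$-approximation of $D$.

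If $D\le k$, then the smallest threshold $\kappa\ge D$ is accurate, and so are all the smaller ones. With high probability, the scan stops at $\kappa$ or earlier, and the answer is correct. If $D>k$, then all thresholds are accurate. With high probability, the answer is $k+1$ or at least $(1-\eps)D$, and both exceed $(1-\eps)k$.
\end{proof}

\section{Efficient Decoders}\label{sec:time}

Two steps of the decoder are slow as described: the search in Fact~\ref{fct:sparse} and the test $t\in P$. For the former, we use the known sketch of size $\Ohtilde(s)$ whose decoder, in $\Ohtilde(s)$ time and with high probability, lists all mismatches with their characters if there are at most $s$ of them and rejects otherwise~\cite{PL07,CKP19}. For the latter, we replace Lemma~\ref{lem:span} with the following variant.

\begin{lemma}\label{lem:fast}
For every $V\in\Sigma^n$ and $d\ge1$, some set $P$ with $\Per_d(V)\sub P\sub\Per_{d'}(V)$, where $d'=O(d\log^2n)$, has a description of size $\Ohtilde(\sqrt d)$ that supports membership queries in $\Ohtilde(\sqrt d)$ time.
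\end{lemma}
\begin{proof}
Choose $h$ and $Q=Q_h$ as in the proof of Lemma~\ref{lem:exceptions}. Then apply that lemma with $(h+1)d$ in place of $d$ to obtain $X$ and $W$, where $|X|=O(d\log^2n)$.

Suppose that $|Q|>|X|$. For every position $i$, there is $q\in Q$ with $i+q\notin X$. For $t\in\Per_d(V)$, both $q$ and $q-t$ lie in $Q_{h+1}$, so $W[i]=V[i+q]=W[i+t]$. Hence, $W$ is invariant under the subgroup $P$ generated by $\Per_d(V)$. As $V$ agrees with $W$ outside $X$, we get $P\sub\Per_{2|X|}(V)$. This subgroup is described by a divisor of $n$.

Suppose that $|Q|\le|X|$. Let $Y_1,Y_2\sub Q_{h+1}$ be independent samples at rate $\min(1,\sqrt{3\ln n/|Q|})$. Each $t\in\Per_d(V)$ has $|Q|$ representations $(q+t)-q$ with $q\in Q$, so $\Pr[t\notin Y_1-Y_2]\le n^{-3}$. Moreover, $\Exp[|Y_1|+|Y_2|]=\Ohtilde(\sqrt d)$. By the union bound and Markov's inequality, some outcome has $\Per_d(V)\sub Y_1-Y_2$ and $|Y_1|+|Y_2|=\Ohtilde(\sqrt d)$. We take $P=Y_1-Y_2\sub\Per_{2(h+1)d}(V)$. To test whether $t\in P$, we intersect $Y_1$ with $t+Y_2$.
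\end{proof}

\begin{proposition}
Given random access to the shared randomness, the sketches of Theorems~\ref{thm:exact} and~\ref{thm:approx} can be made decodable in time $\Ohtilde(k)$ and $\Ohtilde(\eps^{-1}\sqrt k)$, respectively, with high probability.
\end{proposition}
\begin{proof}
In Construction~\ref{con:main}, take $P$ from Lemma~\ref{lem:fast} with $d=2K$, and apply Lemma~\ref{lem:exceptions} with the resulting $d'$ instead of $2K\ell$. The proof of correctness is unchanged, and the size becomes $\Ohtilde(\sqrt k+pk)$. A position $i$ can contribute to $Z$ only if $U_A[i]\ne V_A[i]$, or $i\in X\cap A$, or $i+t\in X\cap B$. The decoder reads these $\Ohtilde(1+pk)$ candidates off $U_A-V_A$ and the stored triples, so it runs in $\Ohtilde(\sqrt k+pk)$ time. Summing over the batches of Section~\ref{sec:main} gives the claimed bounds on size and time.
\end{proof}

\end{document}
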